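\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\tU}{\widetilde U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}

\title{A Szeg\H{o} Theorem for Interacting Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(U_n)$ be the two-site gates of a time-periodic brickwork circuit on the
half-line. For free fermions, such a circuit is a CMV matrix. We show that the
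Szeg\H{o}--Verblunsky sum rule holds for arbitrary interacting gates: the
relative entropy per period of the influence matrix equals
$\sum_n\kappa(U_n)$, where $\kappa\ge0$ is explicit and vanishes exactly on
dual-unitary gates. If this sum is finite, every nonzero traceless local
observable satisfies the Szeg\H{o} condition. If also
$\sum_n n\kappa(U_n)<\infty$, the many-body dynamics has Lebesgue spectrum and
is mixing. Both conditions are sharp. The sum rule also classifies exactly
solvable circuits. For a repeated gate of full operator Schmidt rank, the
influence matrix has bounded bond dimension if and only if the gate is
dual-unitary. Otherwise the bond dimension grows at least like $T^{1/3}$.
\end{abstract}

\section{Introduction}

Let $d\mu=w\,\frac{d\theta}{2\pi}+d\mu_s$ have Verblunsky coefficients
$(\alpha_n)$, and let $D_T(\mu)$ be its Toeplitz determinant of size $T+1$.
The identities of Szeg\H{o} and Verblunsky are
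\begin{equation}
  -\log D_T(\mu)=\sum_{n<T}(T-n)\log\frac1{1-|\alpha_n|^2},
  \qquad
  -\int\log w\,\frac{d\theta}{2\pi}=\sum_{n\ge0}\log\frac1{1-|\alpha_n|^2}.
  \label{eq:classical}
\end{equation}
The second one equates a relative entropy with a sum of nonnegative local
terms. Higher-order Szeg\H{o} theorems put a weight into the integral and keep
the underlying linear operator, the CMV matrix. Here we keep the constant
weight and replace the CMV matrix by an interacting many-body system.

Put a copy of $\mathbb C^d$, $d\ge2$, at each site $n\ge0$, and let $U_n$ be any
unitary on the sites $n,n+1$. On the sites $0,\dots,N$, one period of the
circuit is
\begin{equation}
  F=L_{\rm o}L_{\rm e},\qquad
  L_{\rm e}=\prod_{n<N,\ n\text{ even}}U_n,\qquad
  L_{\rm o}=\prod_{n<N,\ n\text{ odd}}U_n.
  \label{eq:floquet}
\end{equation}
We write $e_{ij}$ for matrix units and $\tau$ for the normalized trace. The
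\emph{dual} of a gate $U$ is the $d^2\times d^2$ matrix $\tU$ defined by
$U=\sum\tU_{(ij),(kl)}\,e_{ij}\otimes e_{kl}$. Set
\begin{equation}
  \kappa(U)=-\frac1{d^2}\log\det\bigl(\tU\tU^*\bigr)\in[0,\infty],
  \qquad \kappa_n=\kappa(U_n).
  \label{eq:kappa}
\end{equation}
Then $\kappa(U)=0$ exactly when $\tU$ is unitary, and such gates are called
\emph{dual-unitary}. Also, $\kappa(U)<\infty$ exactly when $U$ has full operator
Schmidt rank $d^2$. We call such gates \emph{nondegenerate}.

The Toeplitz matrix is replaced by another Gram matrix. Expand
$F=\sum e_{ij}\otimes F_{(ij)}$ with respect to site $0$. For a string
$\bs=(\sigma_T,\dots,\sigma_1)$ of index pairs, set
\begin{equation}
  K_{\bs}=F_{\sigma_T}\cdots F_{\sigma_1},\qquad
  G_T(\bs,\bs')=d^{T}\tau\bigl(K_{\bs}K_{\bs'}^*\bigr),\qquad
  \cS_T=-\frac{\log\det G_T}{d^{2T}}.
  \label{eq:G}
\end{equation}
The matrix $G_T$ does not depend on $N\ge T$. It is the infinite-temperature
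\emph{influence matrix}, or process tensor, of the circuit. It encodes the
statistics of every experiment performed at site $0$ during $T$ periods. The
number $\cS_T$ is a quantum relative entropy; see Section~\ref{sec:sides}.

\paragraph{Background and related work.}
For \eqref{eq:classical} and for CMV matrices we refer to \cite{Simon}.
Golinskii and Ibragimov \cite{GI} proved that $\sum n|\alpha_n|^2<\infty$
excludes a singular part. Gamboa, Nagel, and Rouault \cite{GNR} explained the
positivity of sum rules through large deviations. Breuer, Simon, and Zeitouni
\cite{BSZ} applied that method to Lukic's conjecture on weighted entropies
\cite{Lukic}, which Yan \cite{Yan} recently disproved using a nonlinear
resonance between two frequencies of $\alpha$. That example prompted our
question: how much of the theory is independent of any linear or Fourier
structure? To our knowledge, all earlier sum rules of this type concern
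one-particle operators.

Dual-unitary circuits were solved by Bertini, Kos, and Prosen \cite{BKP}; see
the review \cite{BCP}. Influence matrices and their spatial recursion come from
\cite{BHVC,LSA}, and process tensors from \cite{Pollock}. Influence matrices of
bounded bond dimension are a standard route to exact solutions. They occur for
dual-unitary gates \cite{LSA}, for Rule~54 \cite{KBP}, and in the hierarchy of
Yu, Wang, and Kos \cite{YWK}. At the second level of that hierarchy the nonzero
Schmidt coefficients of a gate coincide \cite{RRC}, so a nondegenerate gate at
that level is dual-unitary. We know of no earlier result that covers all bond
dimensions. Correlations in perturbed dual-unitary circuits are studied in
\cite{KosBP}, and asymptotically solvable circuits in \cite{PB}. Yeh and Mitra
\cite{YM} use the Verblunsky coefficients of a many-body autocorrelation
function. Those are not local functions of the gates, whereas the $\kappa_n$
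are.

\begin{theorem}[Sum rule]
\label{thm:sum}
For every sequence of gates and every $T\ge1$,
\begin{equation}
  \cS_T=\sum_{n<T}(T-n)\kappa_n .
  \label{eq:sum}
\end{equation}
Hence $\cS:=\lim_T\cS_T/T=\sum_n\kappa_n$ in $[0,\infty]$. If $\cS<\infty$, then
$\lim_T(T\cS-\cS_T)=\sum_n n\kappa_n$.
\end{theorem}

For free-fermion gates, $\kappa_n=-\log(1-|\alpha_n|^2)$ and
$\cS_T=-\log D_T(\mu)$. As in that case, finiteness of the entropy has spectral
consequences. Let $\cH$ be the completion of the traceless local observables in
the norm $\|a\|^2=\tau(a^*a)$. The rule $Wa=FaF^*$, with $N$ large, defines a
unitary operator $W$ on $\cH$.

\begin{theorem}[Many-body spectrum]
\label{thm:spec}
Suppose that $\cS<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every nonzero traceless local observable $a$, the density $w_a$ of its
spectral measure satisfies $\int\log w_a\,d\theta>-\infty$. The operator $W$ has
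a Lebesgue component of infinite multiplicity.
\item If also $\sum_n n\kappa_n<\infty$, then $W$ has purely Lebesgue spectrum.
In particular, $\tau(b^*W^ma)\to0$ as $m\to\infty$ for all $a,b\in\cH$, and
there is no nonzero conserved quantity in $\cH$.
\end{enumerate}
Both statements remain true if the circuit is continued to the negative
half-line by arbitrary nondegenerate gates.
\end{theorem}

No smallness is assumed, and the gates need not converge. Both summability
conditions are sharp; see Section~\ref{sec:free}.

The last result concerns exact solvability. Let $\chi_T$ be the operator Schmidt
rank of $G_{2T}$ between the first $T$ and the last $T$ periods. This is the
least bond dimension, at the middle bond, of an exact matrix product
representation of $G_{2T}$.

\begin{theorem}[Classification of solvable circuits]
\label{thm:bond}
Suppose that the gates take finitely many values, all nondegenerate. Then there
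is $c>0$ such that
\begin{equation}
  \chi_T\ge c\,(\cS_T/T)^{1/3}\qquad(T\ge1).
  \label{eq:bond}
\end{equation}
The sequence $\chi_T$ is bounded if and only if all but finitely many $U_n$ are
dual-unitary. In particular, if $U_n=U$ for all $n$, then either $U$ is
dual-unitary and $\chi_T=1$, or $\chi_T\ge c'T^{1/3}$ with $c'>0$.
\end{theorem}

\begin{remark}
Nondegeneracy cannot be dropped, since the identity gate has $\chi_T=1$. For
qubits, the only degenerate gates are those equal to some $e^{iJZ\otimes Z}$ up
to one-site unitaries \cite{DVC}. Theorem~\ref{thm:bond} therefore decides
solvability, in this sense, for every other two-qubit gate.
\end{remark}

\begin{remark}
The weight is constant throughout, and we do not propose a corrected form of
Lukic's conjecture. Theorem~\ref{thm:spec} does not cover a repeated gate that
is not dual-unitary. We do not expect the exponent $1/3$ to be optimal.
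\end{remark}

Theorem~\ref{thm:bond} comes from two incompatible rates. For a repeated gate
that is not dual-unitary, the sum rule makes the geometric mean of the
eigenvalues of $G_T$ as small as $e^{-cT^2}$. A nonsingular matrix product of
fixed bond dimension with algebraic entries cannot go below $e^{-CT}$, because
the norm of a nonzero algebraic integer is at least $1$ in absolute value.

\paragraph{Statement of AI use.}
The results and the text of this paper were produced by an AI model.

\section{The influence matrix and the dual gate}
\label{sec:sides}

\subsection{The measure-side functional}

Unitarity of $F$ gives
$\sum_\sigma F_\sigma F_\sigma^*=\sum_\sigma F_\sigma^*F_\sigma=d$. With the
convention $G_0=1$, cyclicity of the trace then yields
\begin{equation}
  \sum_\sigma G_{T+1}(\sigma\bs,\sigma\bs')
  =\sum_\sigma G_{T+1}(\bs\sigma,\bs'\sigma)
  =d^2\,G_T(\bs,\bs').
  \label{eq:marginal}
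\end{equation}
Thus the matrices $d^{-2T}G_T$ are the marginals of a stationary state on the
time axis. Physically, the sites $n\ge1$ start maximally mixed. In each period,
half of a maximally entangled pair is fed into site $0$, and the output is
stored. This state takes the place of $\mu$. The maximally mixed state takes the
place of Lebesgue measure, and $\cS_T$ is its relative entropy with respect to
$d^{-2T}G_T$. The reference state is in the first argument, as it is in
\eqref{eq:classical}.

\subsection{The coefficient side}

Let $s_1,\dots,s_{d^2}$ be the eigenvalues of $Q=\tU\tU^*$. Since
$\Tr Q=\Tr UU^*=d^2$,
\begin{equation}
  d^2\kappa(U)=\sum_j\bigl(s_j-1-\log s_j\bigr).
  \label{eq:kappa-eigen}
\end{equation}
This proves the properties stated after \eqref{eq:kappa}. It also shows that
$\kappa(U)=O(\|U-V\|^2)$ when $U$ is near a dual-unitary gate $V$.

Define the reflection map of the gate by
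\[
  \Phi(a)=\frac1d\Tr_2\bigl(U(a\otimes1)U^*\bigr),\qquad a\in M_d .
\]
It is unital and trace preserving. Let $\varepsilon(U)\le1$ be its norm on
traceless matrices with the Hilbert--Schmidt norm, and put
$\varepsilon_n=\varepsilon(U_n)$. Replacing $U$ by $U^*$ replaces $\Phi$ by its
adjoint, so $\varepsilon(U^*)=\varepsilon(U)$.

\begin{lemma}[Reflection bound]
\label{lem:reflection}
For every gate, $1-\varepsilon(U)^2\ge e^{-2d^2\kappa(U)}$.
\end{lemma}

\begin{proof}
We may assume $\kappa(U)<\infty$. By the definition of $\tU$,
\[
  \Phi(a)=\frac1d\sum Q_{(ij),(i'j')}\,e_{ij}\,a\,e_{i'j'}^* .
\]
With the identity in place of $Q$, the right side equals $\tau(a)1$. Let
$s\in(0,1]$ be the least eigenvalue of $Q$. If $s=1$, then $Q=1$ and
$\varepsilon=0$. Otherwise $Q-s\ge0$ shows that
\[
  \Psi(a)=\frac{\Phi(a)-s\,\tau(a)1}{1-s}
\]
is completely positive. It is also unital and trace preserving, so it contracts
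the Hilbert--Schmidt norm by the Kadison--Schwarz inequality. Hence
$\varepsilon\le1-s$. By \eqref{eq:kappa-eigen},
\[
  d^2\kappa\ge s-1-\log s=\sum_{j\ge2}\frac{(1-s)^j}{j}
  \ge\sum_{k\ge1}\frac{\varepsilon^{2k}}{2k}
  =-\frac12\log(1-\varepsilon^2).\qedhere
\]
\end{proof}

\section{The exact sum rule}

\subsection{Removal of one gate}

A prime on $G$ or $\cS$ refers to the shifted circuit $(U_1,U_2,\dots)$, whose
boundary site is $1$. The next proposition is the spatial recursion of
\cite{BHVC,LSA} in Gram form. It plays the role of coefficient stripping.

\begin{proposition}[Step-by-step rule]
\label{prop:step}
For $N\ge T\ge1$,
\begin{equation}
  G_T=\tU_0^{\otimes T}\,\Sigma\,\bigl(1_{d^2}\otimes G'_{T-1}\bigr)\,
  \Sigma^*\,\bigl(\tU_0^*\bigr)^{\otimes T}.
  \label{eq:step}
\end{equation}
Here $\Sigma$ is the permutation matrix that identifies the index strings
\[
  \bigl((k_Tl_1),(l_Tk_{T-1}),\dots,(l_2k_1)\bigr)
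  \quad\text{and}\quad
  \bigl((k_Tl_T),\dots,(k_1l_1)\bigr).
\]
\end{proposition}

\begin{proof}
Write $L_{\rm e}=U_0E$, where $E$ acts on the sites $n\ge2$, and put
$V=L_{\rm o}E$. Since $V$ does not act on site $0$,
\[
  F_\sigma=V\sum_{k,l}(\tU_0)_{\sigma,(kl)}\,e_{kl},
\]
with $e_{kl}$ acting on site $1$. Therefore
$K_{\bs}=V\sum_{\mathbf v}(\tU_0^{\otimes T})_{\bs\mathbf v}Y_{\mathbf v}$, where
$\mathbf v=((k_Tl_T),\dots,(k_1l_1))$ and
\[
  Y_{\mathbf v}=e_{k_Tl_T}Ve_{k_{T-1}l_{T-1}}V\cdots Ve_{k_1l_1}
  =e_{k_Tl_1}\otimes V_{(l_Tk_{T-1})}\cdots V_{(l_2k_1)}.
\]
The $V_{(lk)}$ are the blocks of $V$ with respect to site $1$.

One period of the shifted circuit is $EL_{\rm o}=EVE^*$. Its blocks are
$EV_{(lk)}E^*$, and this conjugation does not change the traces in
\eqref{eq:G}. Hence the products of $T-1$ blocks of $V$ have Gram matrix
$d^{-(T-1)}G'_{T-1}$. The matrix units have Gram matrix $d^{-1}1_{d^2}$. The
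unitary $V$ in front of the sum cancels in $\tau(K_{\bs}K_{\bs'}^*)$.
Multiplying by $d^T$ gives \eqref{eq:step}.
\end{proof}

By induction, $G_T$ depends only on $U_0,\dots,U_{T-1}$ and not on $N$. Its
entries are polynomials with integer coefficients in the entries of these gates
and their complex conjugates.

\subsection{Proof of Theorem~\ref{thm:sum}}

Take determinants in \eqref{eq:step}:
\[
  \det G_T=\det\bigl(\tU_0\tU_0^*\bigr)^{Td^{2T-2}}
  \bigl(\det G'_{T-1}\bigr)^{d^2}.
\]
Thus $\cS_T=T\kappa_0+\cS'_{T-1}$ in $[0,\infty]$, and iteration gives
\eqref{eq:sum}. The two limits follow by monotone convergence from
\[
  \frac{\cS_T}{T}=\sum_n\Bigl(1-\frac nT\Bigr)_+\kappa_n,\qquad
  T\cS-\cS_T=\sum_n\min(n,T)\,\kappa_n. \tag*{\qed}
\]

\section{Passage to the many-body spectrum}

In this section the sites form either $\{0,1,\dots\}$ or $\mathbb Z$. All gates
are nondegenerate and $\sum_{n\ge0}\kappa_n<\infty$. By
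Lemma~\ref{lem:reflection}, for every site $x$,
\begin{equation}
  \pi_x:=\prod_{n\ge x}(1-\varepsilon_n^2)
  \ge\exp\Bigl(-2d^2\sum_{n\ge x}\kappa_n\Bigr)>0.
  \label{eq:pi}
\end{equation}

\subsection{The right endpoint of an observable}

We sort observables by their right endpoint, as in \cite{NVH,KRPS}, and follow
the edge of the light cone, as in \cite{CL,Farshi}. Let $\cH_x$ be the closed
span of the products $b\otimes a$, where $b$ is supported to the left of $x$ and
$a$ is a traceless matrix at $x$. Then $\cH=\bigoplus_x\cH_x$. Let $P_x$ be the
projection onto $\cH_x$, and let $P_{\ge x}=\sum_{y\ge x}P_y$. Write
$W=W_{\rm o}W_{\rm e}$, where the factors are conjugation by the two layers.

\begin{lemma}[One layer]
\label{lem:layer}
Let $L$ be one of $W_{\rm e}^{\pm1},W_{\rm o}^{\pm1}$, and suppose that its layer
contains the gate $U_n$. Then $L$ commutes with $P_{\ge n}$ and $P_{\ge n+2}$,
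and
\[
  \|P_{n+1}Lu\|^2\ge(1-\varepsilon_n^2)\|u\|^2\qquad(u\in\cH_n).
\]
\end{lemma}

\begin{proof}
The layer has no gate on the bonds $(n-1,n)$ and $(n+1,n+2)$. So $L$ and
$L^{-1}$ preserve the observables supported to the left of $n$, and those
supported to the left of $n+2$. This gives the commutation relations, and it
follows that $Lu\in\cH_n\oplus\cH_{n+1}$. On $\cH_n$, the map $P_nL$ is the
tensor product of a unitary with the restriction of the reflection map, or its
adjoint, to traceless matrices. Hence $\|P_nLu\|\le\varepsilon_n\|u\|$.
\end{proof}

\subsection{Outgoing subspaces}

Put $W_x=W$ for even $x$ and $W_x=W^{-1}$ for odd $x$. In both cases, the first
layer applied by $W_x$ contains the gate $U_x$. The next proposition produces
outgoing subspaces in the sense of Lax and Phillips \cite{LP}.

\begin{proposition}[Escape at maximal speed]
\label{prop:escape}
The projections $W_x^{-m}P_{\ge x+2m}W_x^m$, $m\ge0$, decrease to a projection
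$\Pi_x\le P_{\ge x}$. Its range lies in the absolutely continuous subspace of
$W$, and
\begin{equation}
  \|\Pi_xu\|^2\ge\pi_x\|u\|^2\qquad(u\in\cH_x).
  \label{eq:escape}
\end{equation}
\end{proposition}

\begin{proof}
Let $L_1,L_2,\dots$ be the successive layers of the powers of $W_x$, and put
$V_t=L_t\cdots L_1$. The layer $L_{t+1}$ contains $U_{x+t}$, so it commutes with
$P_{\ge x+t}$. Hence
\[
  V_{t+1}^*P_{\ge x+t+1}V_{t+1}\le V_{t+1}^*P_{\ge x+t}V_{t+1}
  =V_t^*P_{\ge x+t}V_t .
\]
These projections therefore converge strongly to some $\Pi_x\le P_{\ge x}$.

Let $u\in\cH_x$ and $u_t=P_{\ge x+t}V_tu$. By Lemma~\ref{lem:layer} and
induction, $u_t\in\cH_{x+t}$ and $u_{t+1}=P_{x+t+1}L_{t+1}u_t$. Thus
$\|u_{t+1}\|^2\ge(1-\varepsilon_{x+t}^2)\|u_t\|^2$, which gives
\eqref{eq:escape}.

From the definition,
\[
  W_x\Pi_xW_x^{-1}=\Pi_{x+2}\le\Pi_x,\qquad
  \Pi_{x+2m}\le P_{\ge x+2m}\longrightarrow0 .
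\]
With $\cN_x=\Ran(\Pi_x-\Pi_{x+2})$ we obtain the orthogonal decomposition
\begin{equation}
  \Ran\Pi_x=\bigoplus_{m\ge0}W_x^m\cN_x,\qquad W_x\cN_x=\cN_{x+2}.
  \label{eq:wandering}
\end{equation}
Every vector in $\cN_x$ is orthogonal to its images under nonzero powers of $W$.
Its spectral measure is therefore a multiple of Lebesgue measure. So
$\Ran\Pi_x$ lies in the absolutely continuous subspace.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}}

(i) Let $x$ be the largest site with $P_xa\ne0$. For $0\le k<m$, the observable
$W_x^ka$ is supported to the left of $x+2m$, so $P_{\ge x+2m}$ annihilates it.
Hence every monic polynomial $p$ of degree $m$ satisfies
\[
  \|p(W_x)a\|^2\ge\|P_{\ge x+2m}W_x^ma\|^2\ge\|\Pi_xa\|^2
  =\|\Pi_xP_xa\|^2\ge\pi_x\|P_xa\|^2 .
\]
By Szeg\H{o}'s theorem \cite[Section~2.3]{Simon}, the infimum of the left side
over all monic polynomials is the geometric mean of the spectral density.
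Passing from $W$ to $W^{-1}$ only reflects this density. Therefore
\begin{equation}
  \exp\int\log w_a\,\frac{d\theta}{2\pi}
  \ge\|P_xa\|^2\prod_{n\ge x}(1-\varepsilon_n^2)>0 .
  \label{eq:szego-ineq}
\end{equation}

Since $\Pi_{x+2}$ vanishes on $\cH_x$, inequality \eqref{eq:escape} shows that
$\Pi_x-\Pi_{x+2}$ is injective on $\cH_x$. So $\dim\cN_x\ge\dim\cH_x$, and the
right side is unbounded in $x$. By \eqref{eq:wandering}, the spaces $\cN_x$ with
$x$ even all have the same dimension, which is therefore infinite. On
$\bigoplus_{m\in\mathbb Z}W^m\cN_0$, the operator $W$ is a bilateral shift of
infinite multiplicity.

(ii) Let $\psi$ lie in the singular subspace of $W$, and put
$M_x=\|P_{\ge x}\psi\|^2$. Proposition~\ref{prop:escape} gives
$\Pi_xP_{\ge x}\psi=\Pi_x\psi=0$. By \eqref{eq:escape},
$\|P_x(1-\Pi_x)\|^2=\|(1-\Pi_x)P_x\|^2\le1-\pi_x$. Hence
\[
  M_x-M_{x+1}=\|P_x(1-\Pi_x)P_{\ge x}\psi\|^2\le(1-\pi_x)M_x .
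\]
This says that $M_{x+1}\ge\pi_xM_x$. For all sites $y>x$, \eqref{eq:pi} now gives
\[
  M_y\ge M_x\prod_{z\ge x}\pi_z
  \ge M_x\exp\Bigl(-2d^2\sum_{n\ge x}(n-x+1)\kappa_n\Bigr).
\]
The last sum is finite, while $M_y\to0$ as $y\to\infty$. Thus $M_x=0$ for every
$x$, and $\psi=0$. The spectrum is purely absolutely continuous. Together with
(i), this makes $W$ a bilateral shift of countably infinite multiplicity. The
decay of correlations follows from the Riemann--Lebesgue lemma. \qed

\section{Growth of the bond dimension}

\subsection{Reconstruction from short times}

Regard a pair $(\sigma,\sigma')$ as a letter. For a word
$z=(\sigma_T,\sigma'_T)\cdots(\sigma_1,\sigma'_1)$, put $g(z)=G_T(\bs,\bs')$. For
the empty word put $g(\varnothing)=1$. Consider the Hankel matrices
\[
  \mathsf H_j=\bigl(g(uv)\bigr)_{|u|\le j,\ |v|\le j}.
\]
By \eqref{eq:marginal}, the rows and columns indexed by words shorter than $j$
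are linear combinations of those indexed by words of length $j$. Hence
$\operatorname{rank}\mathsf H_j=\chi_j$. In particular, $\chi_j$ is nondecreasing
and at least $1$.

The next lemma is a finite form of the Hankel realization theorem \cite{CP}. We
prove it because we need the bound on the lengths of the words.

\begin{lemma}[Short realization]
\label{lem:realization}
Let $\chi=\chi_T$, and suppose that $T\ge2\chi$. There are $r\le\chi$, an
invertible $r\times r$ matrix $B$, an $r\times r$ matrix $B_\lambda$ for each
letter $\lambda$, a row $\beta$, and a column $\gamma$ such that
\begin{equation}
  g(\lambda_1\cdots\lambda_t)
  =\beta B^{-1}B_{\lambda_1}B^{-1}\cdots B_{\lambda_t}B^{-1}\gamma
  \qquad(t\le T).
  \label{eq:realization}
\end{equation}
All entries of $B,B_\lambda,\beta,\gamma$ are values of $g$ on words of length at
most $4\chi$.
\end{lemma}

\begin{proof}
The $\chi+1$ numbers $\chi_j$ with $\chi\le j\le2\chi$ lie in
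$\{1,\dots,\chi\}$. So $\chi_j=\chi_{j+1}=:r$ for some $j$ with
$\chi\le j<2\chi$. Choose words $u_1,\dots,u_r$ and $v_1,\dots,v_r$ of length at
most $j$ for which $B=(g(u_av_b))_{a,b}$ is invertible. Put
\[
  B_\lambda=\bigl(g(u_a\lambda v_b)\bigr)_{a,b},\qquad
  \beta(u)=\bigl(g(uv_b)\bigr)_b,\qquad
  \gamma(v)=\bigl(g(u_av)\bigr)_a,
\]
and $\beta=\beta(\varnothing)$, $\gamma=\gamma(\varnothing)$. Since
$\mathsf H_{j+1}$ has the same rank as its submatrix $B$,
\[
  g(uv)=\beta(u)B^{-1}\gamma(v)\qquad(|u|,|v|\le j+1).
\]
Taking $v=\lambda v_b$ gives $\beta(u\lambda)=\beta(u)B^{-1}B_\lambda$. Taking
$u=u_a\lambda$ gives $\gamma(\lambda v)=B_\lambda B^{-1}\gamma(v)$. These three
identities prove \eqref{eq:realization} for $t\le2j+2$.

Let $\widetilde g$ denote the right side of \eqref{eq:realization}, now defined
for all words. Its Hankel matrices have rank at most $r$. Suppose that
$h=g-\widetilde g$ is nonzero on some word of length at most $T$. Let $z$ be a
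shortest such word, so that $2\chi<|z|\le T$. Form the matrix $(h(uv))$, where
$u$ runs over the $|z|+1$ prefixes of $z$ and $v$ over its $|z|+1$ suffixes. An
entry vanishes if $|u|+|v|<|z|$, and it equals $h(z)\ne0$ if $|u|+|v|=|z|$. So
this matrix has rank $|z|+1>2\chi$. But it is the difference of a submatrix of
$\mathsf H_T$ and a matrix of rank at most $r$, so its rank is at most $2\chi$.
This contradiction proves the lemma.
\end{proof}

\subsection{Gates with algebraic entries}

We now bound a determinant from below by integrality. The same principle
underlies L\"uck's approximation theorem \cite{Luck}. Below, $C$ denotes
constants that depend only on $d$ and on the finite set of gates.

\begin{proposition}[Arithmetic bound]
\label{prop:arithmetic}
Suppose that the gates take finitely many values, all nondegenerate and with
algebraic entries. Then $\cS_T\le C\chi_T^3\,T$ for all $T\ge1$.
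\end{proposition}

\begin{proof}
Put $\chi=\chi_T$. If $T<2\chi$, then \eqref{eq:sum} gives
$\cS_T\le CT^2\le2C\chi T$. We may therefore assume that $T\ge2\chi$.

Let $\mathbb K\subset\mathbb C$ be a number field that contains the entries of
the gates and their complex conjugates. Let $q_0\in\mathbb N$ be a common
denominator of these numbers. Say that an element of $\mathbb K$ has \emph{size
at most $X$} if it is an algebraic integer and its image under every embedding
$\mathbb K\to\mathbb C$ has modulus at most $X$.

By \eqref{eq:step}, each entry of $G_t$ is a sum of at most $d^{4t}$ terms. Each
term is a product of one entry of $G'_{t-1}$ and $2t$ entries of $U_0$ or
$\overline{U_0}$. By induction, the entries of $q_0^{t(t+1)}G_t$ have size at
most $e^{Ct^2}$.

Apply Lemma~\ref{lem:realization}, and put $q=q_0^{4\chi(4\chi+1)}$. The integer
$q$ and the entries of $qB,qB_\lambda,q\beta,q\gamma$ have size at most
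$e^{C\chi^2}$. Since $r\le\chi$, the determinant $\delta=\det(qB)\ne0$ and the
entries of the adjugate $J$ of $qB$ have size at most $e^{C\chi^3}$.
Substituting $B^{-1}=qJ/\delta$ in \eqref{eq:realization} gives
\[
  q\,\delta^{T+1}g(\lambda_1\cdots\lambda_T)
  =(q\beta)\,J\,(qB_{\lambda_1})\,J\cdots(qB_{\lambda_T})\,J\,(q\gamma).
\]
So the entries of $Y=q\,\delta^{T+1}G_T$ have size at most $e^{C\chi^3T}$.

Let $m=d^{2T}$ be the order of $Y$. Then $\det Y$ has size at most
$(me^{C\chi^3T})^m\le e^{C'\chi^3Tm}$. It is nonzero by Theorem~\ref{thm:sum},
because the gates are nondegenerate. The product of its images under all
embeddings of $\mathbb K$ is therefore a nonzero integer, and
\[
  |\det Y|\ge\exp\bigl(-C'[\mathbb K:\mathbb Q]\,\chi^3Tm\bigr).
\]
Finally $|q\,\delta^{T+1}|\le e^{C\chi^3T}$, so
$\det G_T\ge e^{-C\chi^3Tm}$. This is the claim.
\end{proof}

\subsection{Arbitrary gates and proof of Theorem~\ref{thm:bond}}

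List the real and imaginary parts of the entries of the finitely many gates as a
point $\xi\in\mathbb R^M$. Let $Z\subset\mathbb R^M$ be the common zero set of
all polynomials with rational coefficients that vanish at $\xi$. By Hilbert's
basis theorem, finitely many of them define $Z$. The real algebraic numbers form
a real closed field. By the Tarski--Seidenberg principle \cite{BCR}, every
rational ball that meets $Z$ contains a point of $Z$ with algebraic
coordinates.

Choose such a point $\xi^\circ$ close to $\xi$, and let $(U_n^\circ)$ be the
corresponding sequence of matrices. They are unitary, because unitarity is
expressed by rational polynomial equations. By continuity we may arrange that
$\kappa_n/2\le\kappa(U_n^\circ)<\infty$ for all $n$. Then
$\cS_T\le2\cS_T^\circ$ by \eqref{eq:sum}.

The real and imaginary parts of each minor of $\mathsf H_T$ are polynomials in
$\xi$ with integer coefficients. A minor that vanishes at $\xi$ thus vanishes at
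$\xi^\circ$. Hence $\chi_T^\circ\le\chi_T$ for all $T$ simultaneously.
Proposition~\ref{prop:arithmetic}, applied to $(U_n^\circ)$, gives
\[
  \cS_T\le2\cS_T^\circ\le2C(\chi_T^\circ)^3T\le2C\chi_T^3T,
\]
which is \eqref{eq:bond}. If infinitely many $U_n$ are not dual-unitary, then
$\sum\kappa_n=\infty$ and $\chi_T\to\infty$. For a repeated gate,
$\cS_T/T=(T+1)\kappa(U)/2$.

Conversely, suppose that $U_n$ is dual-unitary for all $n\ge n_0$. By
\eqref{eq:step}, the circuit $(U_n)_{n\ge n_0}$ has the identity as its
influence matrix for every $T$. Each further application of \eqref{eq:step}
multiplies the largest Schmidt rank over all time cuts by at most $d^2$. Indeed,
$\tU^{\otimes T}$ acts within single periods. The regrouping $\Sigma$ moves one
index of dimension $d$, namely $k_t$, across the cut after period $t$. Hence
$\chi_T\le d^{2n_0}$. \qed

\section{Free-fermion verification and sharpness}
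\label{sec:free}

\subsection{Recovery of the Toeplitz determinant}

This subsection checks the normalization against \eqref{eq:classical}. Take
$d=2$, $|\alpha|<1$, and $\rho=(1-|\alpha|^2)^{1/2}$. In the basis
$|00\rangle,|10\rangle,|01\rangle,|11\rangle$, set
\begin{equation}
  U=1\oplus\Theta\oplus(-e^{i\phi}),\qquad
  \Theta=\begin{pmatrix}\bar\alpha&\rho\\ \rho&-\alpha\end{pmatrix}.
  \label{eq:xxz}
\end{equation}
The phase $\phi$ is a density--density interaction. Up to permutations of rows
and columns,
\[
  \tU=\rho\oplus\rho\oplus
  \begin{pmatrix}1&-\alpha\\ \bar\alpha&-e^{i\phi}\end{pmatrix},
  \qquad\text{so}\qquad
  \kappa(U)=-\frac12\log\Bigl(\rho^2\bigl|e^{i\phi}-|\alpha|^2\bigr|\Bigr).
\]
For $\phi=0$ this equals $-\log(1-|\alpha|^2)$. If $U_n$ is the gate
\eqref{eq:xxz} with $\alpha=\alpha_n$ and $\phi=0$, then \eqref{eq:sum} and
\eqref{eq:classical} give
\[
  \cS_T=-\log D_T(\mu),\qquad \cS=-\int\log w\,\frac{d\theta}{2\pi}.
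\]

\subsection{Sharpness of the two conditions}

For $\phi=0$, the gate \eqref{eq:xxz} is the second quantization of $\Theta$.
Let $c_n^*$ be the Jordan--Wigner creation operators. The vectors
$\sqrt2\,c_n^*$ are orthonormal in $\cH$, and $W$ acts on their span as
\[
  (1\oplus\Theta_1\oplus\Theta_3\oplus\cdots)
  (\Theta_0\oplus\Theta_2\oplus\cdots).
\]
This is the alternate CMV matrix of $\mu$ \cite[Section~4.2]{Simon}. So the
one-site observable $a=\sqrt2\,c_0^*$ has spectral measure $\mu$. The reflection
map of $U_n$ multiplies $e_{10}$, $e_{01}$, and $e_{00}-e_{11}$ by
$\bar\alpha_n$, $\alpha_n$, and $|\alpha_n|^2$. Thus $\varepsilon_n=|\alpha_n|$,
and \eqref{eq:szego-ineq} is an equality for this observable.

Any sequence $(\kappa_n)$ in $[0,\infty)$ arises from such gates. If its sum
diverges, then $a$ violates the Szeg\H{o} condition. The hypothesis of
Theorem~\ref{thm:spec}(i) is therefore optimal among conditions on $(\kappa_n)$.

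For part (ii), take $\mu=\frac12\frac{d\theta}{2\pi}+\frac12\delta_1$, whose
coefficients are $\alpha_n=1/(n+2)$ \cite[Section~1.6]{Simon}. Then $W$ has a
fixed vector in $\cH$, although $\sum n^s\kappa_n<\infty$ for every $s<1$. The
power of $n$ in Theorem~\ref{thm:spec}(ii) cannot be lowered.

\section{Conclusion}

The unweighted Szeg\H{o} theory does not depend on linearity. For any brickwork
circuit, the influence matrix replaces the measure, dual-unitary gates replace
vanishing Verblunsky coefficients, and $\kappa(U_n)$ replaces
$-\log(1-|\alpha_n|^2)$. The determinant formula, the Szeg\H{o} condition, and
the Golinskii--Ibragimov theorem then hold with their classical thresholds. The
determinant formula also shows that, among repeated gates of full Schmidt rank,
only the dual-unitary ones have an influence matrix of bounded bond dimension.

We leave two questions open. Is $\chi_T$ exponentially large for every repeated
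nondegenerate gate that is not dual-unitary? Do the weighted sum rules behind
Lukic's conjecture have an interacting counterpart?

\end{document}
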